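\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bl}{\boldsymbol}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title{\bf\normalsize LERAY'S PROBLEM WITH ARBITRARY FLUX IN A DISTORTED STRIP\\ WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
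\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary Navier--Stokes system in a planar distorted strip under the Navier-slip condition with friction coefficient $\alpha$. If $\alpha d\le\pi/2$, where $d$ is the larger width of the two outlets, we prove that Leray's problem is solvable for every flux, whatever the shape of the middle part. Earlier solvability results with positive friction restrict the flux. We show that every solution in the Ladyzhenskaya--Solonnikov growth class converges exponentially to the Poiseuille flows, and that in a straight strip it equals the Poiseuille flow. The proof combines a barrier argument, which excludes backflow at infinity, with an identity whose coercive part does not involve the Reynolds number. In the no-slip case we reach the same conclusions for solutions without backflow. The unconditional problem with both friction and flux large remains open.
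\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the stationary Navier--Stokes system
\begin{equation}\label{NS}
\bl u\cdot\nabla\bl u+\nabla p-\Delta\bl u=0,\qquad\nabla\cdot\bl u=0\qquad\text{in }\mS\subset\R^2,
\end{equation}
together with the Navier-slip condition
\begin{equation}\label{NBC}
2(\bS\bl u\cdot\bl n)_{\rm tan}+\alpha\bl u_{\rm tan}=0,\qquad\bl u\cdot\bl n=0\qquad\text{on }\partial\mS.
\end{equation}
Here $\bS\bl u$ is the symmetric part of $\nabla\bl u$, $\bl n$ is the outer unit normal, and $\alpha\in[0,\infty]$ is the friction coefficient. For $\alpha=\infty$, \eqref{NBC} means $\bl u=0$.

The domain is the distorted strip of Li, Pan and Yang \cite{LPY}. It is a smooth connected open set made of a bounded part $\mS_0$ and two disjoint straight outlets. Each outlet has its own positively oriented Cartesian coordinates $(x_1,x_2)$, in which
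\[
\mS_L=(-\infty,0)\times(0,d_L),\qquad\mS_R=(0,\infty)\times(0,d_R).
\]
The boundary consists of two unbounded curves $\partial\mS_\pm$ and the boundaries of finitely many obstacles in $\mS_0$. The curve $\partial\mS_-$ contains the wall $x_2=0$ of both outlets.

\subsection*{Notations}

The truncated strip $\mS_\zeta$ is the union of $\mS_0$ and the parts $|x_1|<\zeta$ of the outlets. A \emph{cell} is a rectangle $(j,j+1)\times(0,d_i)\subset\mS_i$ with $j\in\mathbb Z$ and $i\in\{L,R\}$. We write
\[
\nabla^\perp=(\partial_2,-\partial_1),\qquad\curl\bl u=\partial_2u_1-\partial_1u_2,\qquad\bl u\wedge\bl w=u_2w_1-u_1w_2 .
\]
A vector field is \emph{admissible} if it lies in $H^1_{\rm loc}(\overline\mS)$, is divergence free, and is tangent to $\partial\mS$. For $\alpha=\infty$ we require it to vanish on $\partial\mS$, and we omit all boundary integrals carrying the factor $\alpha$. Positive constants $c,C$ may depend on $\mS$, $\alpha$ and the flux. In Section \ref{S4} they may also depend on the solution.

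\subsection{The generalized Leray's problem}

Fix $\Phi>0$. The parallel solution of \eqref{NS}--\eqref{NBC} in $\mS_i$ with flux $\Phi$ is the Poiseuille flow
\[
\bl P^i_\Phi=\frac{6\Phi}{d_i^2(6+\alpha d_i)}\big(\alpha x_2(d_i-x_2)+d_i\big)\bl e_1,
\]
understood as a limit when $\alpha=\infty$. Leray's problem asks for a flow in $\mS$ that tends to $\bl P^i_\Phi$ in each outlet. It is convenient to separate this requirement from the equations.

\begin{definition}
An admissible field $\bl u$ is a \emph{weak solution with flux $\Phi$} if $\int_0^{d_i}u_1\,dx_2=\Phi$ in both outlets and
\begin{equation}\label{weak}
2\int_\mS\bS\bl u:\bS\bl\varphi+\alpha\int_{\partial\mS}\bl u\cdot\bl\varphi+\int_\mS(\bl u\cdot\nabla\bl u)\cdot\bl\varphi=0
\end{equation}
for all admissible $\bl\varphi$ with bounded support. It \emph{solves Leray's problem} if moreover $\bl u-\bl P^i_\Phi\in H^1(\mS_i)$ for $i=L,R$.
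\end{definition}

The main theorem of \cite{LPY} provides a constant $C_0$, depending on $\mS$, such that Leray's problem is solvable when
\begin{equation}\label{old}
\frac{\alpha\Phi}{1+\alpha}\le C_0 .
\end{equation}
For $\Phi\le C_0$ it also gives uniqueness among the weak solutions with
\begin{equation}\label{growth}
\|\nabla\bl u\|_{L^2(\mS_\zeta)}=o(\zeta^{3/2})\qquad\text{as }\zeta\to\infty.
\end{equation}
For each fixed $\alpha>0$, condition \eqref{old} allows only a bounded interval of fluxes.

\subsection{Main results}

Our first theorem removes the restriction on the flux for an explicit interval of friction coefficients.

\begin{theorem}\label{T1}
Let $\Phi>0$ and $0\le\alpha\le\infty$. Suppose that each outlet $i\in\{L,R\}$ satisfies either
\begin{equation}\label{condA}
\alpha d_i\le\frac\pi2\qquad\text{(with $\Phi$ arbitrary)},
\end{equation}
or
\begin{equation}\label{condB}
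\frac{\alpha d_i}{6+\alpha d_i}\,\Phi\le4 .
\end{equation}
\begin{itemize}
\item[(i)] Leray's problem has a solution $\bl u\in C^\infty(\overline\mS)$.
\item[(ii)] Every weak solution with flux $\Phi$ that satisfies \eqref{growth} is smooth and solves Leray's problem. More precisely, there is $\sigma>0$ such that, for $i=L,R$ and all $m\ge0$,
\begin{equation}\label{decay}
|\nabla^m(\bl u-\bl P^i_\Phi)|\le C_me^{-\sigma|x_1|}\qquad\text{in }\mS_i .
\end{equation}
\end{itemize}
\end{theorem}

In a straight strip we also obtain uniqueness, with no smallness of the flux or of the solution.

\begin{theorem}\label{T2}
Let $\mS=\R\times(0,d)$, and assume \eqref{condA} or \eqref{condB} with $d_i=d$. Then the Poiseuille flow is the only weak solution with flux $\Phi$ that satisfies \eqref{growth}.
\end{theorem}

The last theorem concerns the classical no-slip problem. We say that a cross-section of $\mS_i$ has \emph{no backflow} if
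\begin{equation}\label{nb}
0\le\int_0^{x_2}u_1(x_1,s)\,ds\le\Phi\qquad\text{for all }x_2\in[0,d_i].
\end{equation}
This holds, for example, if $u_1\ge0$ on the section.

\begin{theorem}\label{T3}
Let $\alpha=\infty$, let $\Phi>0$ be arbitrary, and let $\bl u$ be a weak solution with flux $\Phi$ satisfying \eqref{growth}. If \eqref{nb} holds in an outlet for all large $|x_1|$, then \eqref{decay} holds in that outlet. If $\mS$ is straight and \eqref{nb} holds on every section, then $\bl u$ is the Poiseuille flow.
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item The hypotheses of Theorem \ref{T1} involve the domain only through $d_L$ and $d_R$. Curvature and obstacles are unrestricted.
\item The new case is \eqref{condA}. Case \eqref{condB} comes from the classical energy argument. We include it so that Theorem \ref{T1} covers a condition of the form \eqref{old}, namely with $C_0=4/\max\{1,d_L/6,d_R/6\}$. Unlike \cite{LPY}, we do not track how the constants in the estimates depend on $\alpha$ and $\Phi$.
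\item Weak solutions satisfying \eqref{growth} exist for all $\alpha$ and $\Phi$ (Proposition \ref{exist}). By Theorem \ref{T3}, the no-slip Leray's problem can therefore fail only if backflow recurs at arbitrarily large distances.
\item One would like to solve Leray's problem for all $\alpha\in[0,\infty]$ and all $\Phi$. We do not achieve this. We do not claim that $\pi/2$ is optimal, nor that the solution is unique at large flux in a distorted strip.
\end{itemize}
\end{remark}

\subsection{Influence of the friction coefficient}

Condition \eqref{condA} says that the slip length $1/\alpha$ is at least $2/\pi$ times the width of the outlet. The friction enters the proof twice. First, it generates vorticity of size $\alpha|\bl u|$ on the walls, and this vorticity in turn changes the slip velocity. For $\alpha d\le\pi/2$ we show that this feedback is too weak to sustain backflow, at any flux. Second, it produces a cubic boundary term of unfavourable sign in our main identity, which we absorb when $\alpha d\le2$. For $\alpha=\infty$ the boundary term has the favourable sign, and only the exclusion of backflow is missing.

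\subsection{Difficulties, outline of the proof and related works}

\subsubsection*{Difficulties and corresponding strategies}

The energy estimate for $\bl v=\bl u-\bl P^i_\Phi$ contains the term $\int\bl v\cdot\nabla\bl P^i_\Phi\cdot\bl v$. Its size is $\alpha\Phi/(1+\alpha)$ relative to the dissipation, which is the origin of \eqref{old}. We avoid this term as follows.
\begin{itemize}
\item[(i)] Write the stream function as $\psi=\Psi(\eta)$, where $\Psi$ is the Poiseuille stream function. Thus $\eta$ is the height that a streamline would have in the Poiseuille flow. If the vorticity equation is tested with the difference between $\eta$ and the true height, the whole convection term becomes a derivative along the strip (Lemma \ref{identity}).
\item[(ii)] This substitution requires $\psi$ to stay in the range where $\Psi$ is monotone. We prove that it does by comparing the vorticity with a piecewise linear function of $\psi$, and then comparing $\psi$ with explicit one-dimensional profiles (Proposition \ref{noback}).
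\end{itemize}

\subsubsection*{Outline of the proof}

Section \ref{S2} collects auxiliary lemmas. In Section \ref{S3} we construct a weak solution for all $\alpha$ and $\Phi$, and show that \eqref{growth} implies uniform bounds. Section \ref{S4} carries out (i) and (ii) and proves the three theorems.

\subsubsection*{Some related works}

For the no-slip condition, Amick \cite{Am} solved Leray's problem when the flux is below a threshold. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, but identified their limits only for small flux; see \cite[Chapter XIII]{Ga}. Section \ref{S3} is an adaptation of their method.

With slip, Mucha \cite{Mu} treated arbitrary flux for constant end states, and Sha, Wang and Xie \cite{SWX1} solved Leray's problem for $\alpha=0$. For $\alpha>0$, the latter authors \cite{SWX2} obtained solutions with arbitrary flux in channels bounded by graphs, and proved convergence to shear flows for small flux. Li and Wu \cite{LW} recently enlarged the explicit flux bounds for three-dimensional pipes. We know of no earlier solution of Leray's problem for all fluxes with a fixed positive friction coefficient.

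The multiplier in (i) has two close predecessors. Its linearization is McLeod's multiplier for the Orr--Sommerfeld equation \cite[Chapter 10]{HM}. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} used that multiplier to prove local uniqueness of Couette--Poiseuille flows at every flux, and global uniqueness in a symmetry class. A nonlinear version, based on a square root of the stream function, is due to Sha, Wang and Xie \cite{SWX3}. They proved that a bounded axisymmetric no-slip flow in a circular pipe is the Hagen--Poiseuille flow, assuming that its axial velocity is nonnegative. Lemma \ref{identity} and Theorem \ref{T3} are planar counterparts of their identity and theorem, with no symmetry assumed. In Theorems \ref{T1} and \ref{T2} the absence of backflow is proved rather than assumed.

The integration by parts in \eqref{pointwise} is of the kind used for thin-film entropies \cite{DGG}. The use of the maximum principle for the vorticity under slip conditions is classical; see for instance \cite{CMR}.

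\section{Preliminary}\label{S2}

\subsection{Korn's inequality and local regularity}

A \emph{block} $D$ is either a set $\mS_k$ with $k\in\mathbb N$, $k\ge1$, or a rectangle formed by $k\ge1$ consecutive cells. In both cases we put $\ell(D)=k$. Let $\cV$ be the space of admissible fields with zero flux. The next lemma is a variant of the Korn inequality in \cite{LPY}.

\begin{lemma}\label{korn}
There is a constant $C_K$ such that $\|\bl v\|_{H^1(D)}\le C_K\|\bS\bl v\|_{L^2(D)}$ for every block $D$ and every $\bl v\in\cV$.
\end{lemma}

\begin{proof}
By translation and summation it suffices to treat $\mS_1$ and one cell in each outlet. On these bounded Lipschitz domains, Korn's second inequality and Rellich's theorem reduce the claim to the following fact: a rigid motion that is tangent to the walls and has zero flux vanishes. Indeed, a rigid motion with $v_2=0$ on a horizontal segment is a constant multiple of $\bl e_1$, and the flux condition makes it zero.
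\end{proof}

We use the standard regularity theory in the following form.

\begin{lemma}\label{reg}
Every weak solution belongs to $C^\infty(\overline\mS)$ and satisfies \eqref{NS}--\eqref{NBC} with a smooth pressure. If its $H^1$ norms on the cells are uniformly bounded, then $\bl u$ and each of its derivatives are bounded on $\mS$.
\end{lemma}

This follows by iterating the local $W^{m,q}$ estimates for the Stokes system, starting from $\bl u\cdot\nabla\bl u\in L^{3/2}_{\rm loc}(\overline\mS)$. The constants are the same on all cells of an outlet. See \cite{AR,AACG} and \cite[Section 4.2]{LPY} for the slip condition, and \cite[Chapter IV]{Ga} for $\alpha=\infty$.

\subsection{Other useful lemmas}

We begin with a discrete form of the growth lemma of \cite{LS}.

\begin{lemma}\label{discrete}
Let $0\le Y_1\le Y_2\le\cdots$ and $K\ge1$, and consider the inequality
\begin{equation}\label{rec}
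Y_k\le K\big(k+(Y_{k+1}-Y_k)^{3/2}\big).
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{rec} holds for $1\le k<N$ and $Y_N\le\Lambda N$ with $\Lambda\ge K$, then $Y_k\le\Lambda k+K\Lambda^{3/2}$ for $1\le k\le N$.
\item[(ii)] If \eqref{rec} holds for all $k$ and $Y_k=o(k^3)$, then the same bound holds for all $k$, with $\Lambda=2K$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Y_k>\Lambda k+K\Lambda^{3/2}$, then \eqref{rec} gives $Y_{k+1}-Y_k>\Lambda$, so the bound also fails at $k+1$. This proves (i). In (ii), one failure gives $Y_k\ge2Kk$ for all large $k$, and hence $Y_{k+1}\ge Y_k+(Y_k/2K)^{2/3}$. Therefore $Y_{k+1}^{1/3}\ge Y_k^{1/3}+c$, contradicting $Y_k=o(k^3)$.
\end{proof}

Let $\Sigma=\R\times(-1,1)$, with coordinates $(x,y)$.

\begin{lemma}\label{MP}
Let $\cL$ be either $\Delta-\bl b\cdot\nabla$ with $\bl b$ bounded, or $\Delta+(\pi/4)^2$. Suppose that $h\in C^2(\overline\Sigma)$ is bounded, $h\le0$ on $\partial\Sigma$, and $\cL h\ge0$ wherever $h>0$. Then $h\le0$.
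\end{lemma}

\begin{proof}
In the first case let $w=\cosh(\delta x)(2e^{2\Lambda}-e^{\Lambda(y+1)})$, with $\Lambda=1+\sup|\bl b|$ and $\delta>0$ small. In the second case let $w=\cosh(x/2)\cos y$. Then $w>0$, $\cL w<0$, and $w\to\infty$ as $|x|\to\infty$. If $h$ is positive somewhere, $h/w$ attains a positive maximum $m$ at an interior point. There $h-mw$ has a maximum equal to zero, so $\cL(h-mw)\le0$. This contradicts $\cL h\ge0>m\cL w$.
\end{proof}

\begin{lemma}\label{ODE}
Let $\cE,A,B$ be smooth functions on $I=[x_0,\infty)$ or $I=\R$. Suppose that $\cE\ge0$, that $\cE$ and $A'$ are bounded, and that
\begin{equation}\label{AB}
c\,\cE\le A''+B',\qquad|A|+|B|\le C\cE .
\end{equation}
If $I=[x_0,\infty)$, then $\int_Ie^{\sigma x}\cE\,dx<\infty$ for some $\sigma>0$. If $I=\R$, then $\cE\equiv0$.
\end{lemma}

\begin{proof}
Put $\sigma=\min\{1,c/(2C)\}$ and $\rho=e^{\sigma T}/\cosh(\sigma(x-T))$. Then $|\rho'|,|\rho''|\le\sigma\rho$, and $\rho\uparrow2e^{\sigma x}$ as $T\to\infty$. On the half-line, take a smooth $\chi\ge0$ that vanishes near $x_0$ and equals $1$ on $[x_0+1,\infty)$. Integration by parts gives
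\[
c\int\chi\rho\,\cE\le\int\big((\chi\rho)''A-(\chi\rho)'B\big)\le\frac c2\int\chi\rho\,\cE+C_1,
\]
with $C_1$ independent of $T$. Now let $T\to\infty$. On $\R$ we may take $\chi\equiv1$ and $C_1=0$.
\end{proof}

\section{Existence of the weak solution}\label{S3}

In this section $\alpha\in[0,\infty]$ and $\Phi>0$ are arbitrary.

\subsection{Construction of the flux carrier}

\begin{lemma}\label{carrier}
For each $\varepsilon>0$ there is a smooth divergence-free field $\bl a$ with flux $\Phi$, which vanishes near $\partial\mS$, has bounded derivatives of all orders, and satisfies
\[
\|\bl a\wedge\bl v\|_{L^2(D)}\le\varepsilon\|\nabla\bl v\|_{L^2(D)}\qquad\text{for all blocks $D$ and all }\bl v\in\cV .
\]
\end{lemma}

\begin{proof}
As in \cite[Section 2.1]{LPY}, let $(s,t)\in\R\times[0,\delta]$ be normal coordinates on a thin collar of $\partial\mS_-$, where $t$ is the distance to $\partial\mS_-$. They are Cartesian in the outlets, their Jacobian is bounded above and below, and each block meets the collar in a coordinate rectangle.

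Since $1/t$ is not integrable at $0$, for each $\varepsilon'>0$ there is a smooth function $\theta$ with $\theta=0$ near $0$, $\theta=1$ on $[\delta/2,\infty)$, and $0\le\theta'\le\varepsilon'/t$. Put $\bl a=\Phi\nabla^\perp\theta(t)$ in the collar and $\bl a=0$ elsewhere. Then
\[
|\bl a\wedge\bl v|=\Phi\theta'(t)|\bl v\cdot\nabla t|\le\Phi\varepsilon'\,|\bl v\cdot\nabla t|/t .
\]
The function $\bl v\cdot\nabla t$ vanishes at $t=0$, and $\nabla t$ is constant along normal segments. Hardy's inequality on these segments gives the claim, once $\varepsilon'$ is small.
\end{proof}

We fix $\varepsilon=1/(2C_K^2)$ and write $\bl u=\bl a+\bl v$ with $\bl v\in\cV$. Gradients are orthogonal to the test fields, so in \eqref{weak} we may use
\[
\int_\mS(\bl u\cdot\nabla\bl u)\cdot\bl\varphi=\int_\mS(\curl\bl u)\,\bl u\wedge\bl\varphi .
\]
Note that $\bl u\wedge\bl v=\bl a\wedge\bl v$ and $|\curl\bl v|\le\sqrt2|\nabla\bl v|$. By Lemmas \ref{korn} and \ref{carrier} and Young's inequality, on every block
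\begin{equation}\label{coer}
\int_D\big(2\,\bS\bl u:\bS\bl v+(\curl\bl u)\,\bl u\wedge\bl v\big)\ge C_K^{-2}\|\bl v\|_{H^1(D)}^2-C\ell(D).
\end{equation}

\subsection{Existence and uniform bounds}

\begin{lemma}\label{local}
Let $D$ be a block, and let $D^+$ be obtained by adding one cell at each end. Suppose that $\bl u=\bl a+\bl v$, $\bl v\in\cV$, satisfies \eqref{weak} for all admissible $\bl\varphi$ vanishing outside $D^+$. Then
\[
\|\nabla\bl v\|_{L^2(D)}^2\le C\big(\ell(D)+\|\nabla\bl v\|_{L^2(D^+\setminus D)}^3\big),
\]
with $C$ independent of $D$ and $\bl v$.
\end{lemma}

\begin{proof}
On the two added cells, $\bl v=\nabla^\perp f$, where $f=\int_0^{x_2}v_1$ vanishes on both walls. Let $\chi(x_1)\ge0$ be a smooth cut-off, equal to $1$ near $D$ and to $0$ near the ends of $D^+$. Take $\bl\varphi=\bl v$ in $D$, $\bl\varphi=\nabla^\perp(\chi f)$ in $D^+\setminus D$, and $\bl\varphi=0$ elsewhere. This field is admissible, and $\bl u\cdot\bl\varphi\ge0$ on $\partial\mS$.

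Put $E=\|\nabla\bl v\|_{L^2(D^+\setminus D)}$. Lemma \ref{korn} gives $\|\bl\varphi\|_{H^1(D^+\setminus D)}\le CE$. Since $H^1\subset L^4$, the added cells contribute at most $C(1+E)^2E$ in absolute value to the volume integrals in \eqref{weak}. The claim follows from \eqref{coer}.
\end{proof}

\begin{proposition}\label{exist}
There is a weak solution with flux $\Phi$ that satisfies \eqref{growth}. Every such solution is smooth, and it is bounded together with each of its derivatives.
\end{proposition}

\begin{proof}
Let $\cV_N$ be the Hilbert space of fields in $\cV$ that vanish outside $\mS_N$. For $\bl u=\bl a+\bl v$ with $\bl\varphi=\bl v\in\cV_N$, the left side of \eqref{weak} is at least $C_K^{-2}\|\bl v\|_{H^1}^2-CN$, by \eqref{coer}. Brouwer's theorem therefore gives Galerkin approximations with $\|\bl v\|_{H^1}^2\le CN$. A subsequence converges weakly in $H^1$ and strongly in $L^4(\mS_N)$. Its limit $\bl v^N\in\cV_N$ obeys the same bound, and $\bl a+\bl v^N$ satisfies \eqref{weak} for all $\bl\varphi\in\cV_N$.

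By Lemma \ref{local}, $Y_k=\|\nabla\bl v^N\|_{L^2(\mS_k)}^2$ satisfies \eqref{rec} for $k<N$. Lemma \ref{discrete}(i) gives $Y_k\le Ck$ for $k\le N$, uniformly in $N$. A diagonal subsequence now converges to a weak solution with $\|\nabla\bl u\|_{L^2(\mS_k)}^2\le Ck$.

Next let $\bl u=\bl a+\bl v$ be any weak solution satisfying \eqref{growth}. Lemmas \ref{local} and \ref{discrete}(ii) give $\|\nabla\bl v\|_{L^2(\mS_k)}^2\le Ck$. For an integer $m\ge1$, let $Z_k$ be the integral of $|\nabla\bl v|^2$ over $(m-k,m+k)\times(0,d_R)$, for $1\le k\le m$. This sequence satisfies \eqref{rec} for $k<m$, and $Z_m\le Cm$. Hence $Z_1\le C$ independently of $m$, by Lemma \ref{discrete}(i). The same argument applies in $\mS_L$. Lemmas \ref{korn} and \ref{reg} finish the proof.
\end{proof}

\section{Asymptotic behavior and uniqueness}\label{S4}

Let $\bl u$ be as in Proposition \ref{exist}. In an outlet of width $d$ we set
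\[
x=\frac{2|x_1|}d,\qquad y=\frac{2x_2}d-1,\qquad\psi=\frac2\Phi\int_0^{x_2}u_1(x_1,s)\,ds-1,\qquad\beta=\frac{\alpha d}2 .
\]
In a straight strip we use $x=2x_1/d$ instead. Then $\psi$ and all its derivatives are bounded, and
\begin{gather}
\Delta^2\psi=\cR\,\nabla^\perp\psi\cdot\nabla\Delta\psi,\label{vort}\\
\psi=\pm1,\qquad\psi_{yy}=\mp\beta\psi_y\qquad\text{on }y=\pm1.\label{bc}
\end{gather}
Here $\cR=\Phi/2$, except that $\cR=-\Phi/2$ in the left outlet. For $\beta=\infty$ the last condition reads $\psi_y=0$. Condition \eqref{nb} becomes $|\psi|\le1$. The Poiseuille flow corresponds to $\psi=\Psi(y)$, where
\[
\Psi(s)=\int_0^sU,\qquad U(s)=\frac3{3+\beta}+\frac G2(1-s^2),\qquad G=\frac{3\beta}{3+\beta}.
\]
Thus $U''=-G$, and $\beta U(\pm1)=G$ when $\beta<\infty$.

We write $\av g=\int_{-1}^1g\,dy$ and $[g]=g(x,1)-g(x,-1)$. Primes on such quantities denote derivatives in $x$, and $\sum_\pm$ is the sum of the values at $y=\pm1$.

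\subsection{Exclusion of backflow}

\begin{proposition}\label{noback}
Let $0\le\beta\le\pi/4$ and $\cR\in\R$. If $\psi$ solves \eqref{vort}--\eqref{bc} in $\Sigma$ and is bounded together with its derivatives, then $|\psi|\le1$.
\end{proposition}

\begin{proof}
Put $\kappa=\pi/4$ and
\[
N=\max\Big\{\kappa\sup_\Sigma|\psi|,\ \sup_{\partial\Sigma}\Big|\frac\beta\kappa\psi_y-\kappa\Big|\Big\}.
\]
It suffices to prove $N\le\kappa$. Suppose that $N>\kappa$.

\emph{Step 1: a bound for the vorticity.} Let $\omega=-\Delta\psi$ and $\cL=\Delta-\cR\nabla^\perp\psi\cdot\nabla$. Then $\cL\omega=0$ and $\cL\psi=-\omega$. On $y=\pm1$ we have $\omega=\pm\beta\psi_y$, so the definition of $N$ gives
\[
\omega\le\kappa N+\kappa^2\psi\le\kappa N+\kappa^2\qquad\text{on }\partial\Sigma .
\]
By Lemma \ref{MP}, $\omega\le\kappa N+\kappa^2$ in $\Sigma$. Next consider $h=\omega-\kappa N-\kappa^2\psi$. Where $h>0$ we have $\omega>\kappa(N+\kappa\psi)\ge0$, and hence $\cL h=\kappa^2\omega>0$. Lemma \ref{MP} gives $h\le0$. Together, these bounds read
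\begin{equation}\label{sub}
-\Delta\psi\le F(\psi),\qquad F(t):=\kappa N+\kappa^2\min\{t,1\}.
\end{equation}

\emph{Step 2: a comparison profile.} Let $q\in C^2$ solve
\[
-q''=F(q),\qquad q(0)=-1,\qquad q'(0)=N+\kappa .
\]
Define $\vartheta\in(0,\pi/4)$ and $\rho>0$ by $\rho\sin\vartheta=N-\kappa$ and $\rho\cos\vartheta=N+\kappa$. As long as $q\le1$,
\[
N+\kappa q(s)=\rho\sin(\kappa s+\vartheta).
\]
So $q$ increases until it reaches $1$ at
\[
s_1=\frac{\pi/2-2\vartheta}\kappa=2-\frac{2\vartheta}\kappa<2,\qquad\text{with }q'(s_1)=N-\kappa .
\]
After that $q''=-\kappa(N+\kappa)$, until $q$ returns to $1$ at
\[
s_2=s_1+\frac{2\tan\vartheta}\kappa=2+\frac2\kappa(\tan\vartheta-\vartheta)>2,\qquad\text{with }q'(s_2)=-(N-\kappa).
\]
In particular $q(2)>1$ and $q(s_2-2)>-1$. Moreover,
\begin{equation}\label{qmax}
\max_{[0,s_2]}q=1+\frac{(N-\kappa)^2}{2\kappa(N+\kappa)}<\frac N\kappa .
\end{equation}

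\emph{Step 3: comparison.} For small $\varepsilon\in(0,N-\kappa)$ put
\[
q_-(y)=q(1+y)-\varepsilon(1+y),\qquad q_+(y)=q(s_2-1+y)-\varepsilon(1-y).
\]
Both functions are at least $\psi$ on $\partial\Sigma$, and $q_\pm(\pm1)=\pm1$. Since $F$ is nondecreasing, $-q_\pm''\ge F(q_\pm)$. Since $F$ has Lipschitz constant $\kappa^2$, \eqref{sub} shows that $h=\psi-q_\pm$ satisfies $\Delta h+\kappa^2h\ge0$ where $h>0$. By Lemma \ref{MP}, $\psi\le q_\pm$. Using \eqref{qmax} and comparing slopes at the walls, we get
\[
\sup_\Sigma\psi<\frac N\kappa,\qquad\psi_y(x,-1)\le N+\kappa-\varepsilon,\qquad\psi_y(x,1)\ge-(N-\kappa)+\varepsilon .
\]

The function $-\psi(x,-y)$ solves the same problem and has the same $N$. Hence $\kappa\sup|\psi|<N$, and on both walls $\psi_y$ lies in the interval $[\kappa-N+\varepsilon,\ \kappa+N-\varepsilon]$. This interval contains $0$, and $0\le\beta/\kappa\le1$. So it also contains $(\beta/\kappa)\psi_y$. Both quantities in the definition of $N$ are thus smaller than $N$, a contradiction.
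\end{proof}

\subsection{The main identity}

For a symmetric $2\times2$ matrix $M$ let $\cQ(M)=\frac13(\operatorname{tr}M)^2+\frac23|M|^2$. Then
\begin{equation}\label{Q}
\cQ(M)\ge\tfrac23|M|^2,\qquad\cQ(M)\ge M_{11}^2+\tfrac23M_{11}M_{22}+M_{22}^2\ge\tfrac89M_{22}^2 .
\end{equation}
Whenever a function $\eta$ is given below, $U$ and $U'$ stand for $U(\eta)$ and $U'(\eta)=-G\eta$, and $\cQ$ stands for $\cQ(\nabla^2\eta)$.

\begin{lemma}\label{identity}
Let $\psi$ solve \eqref{vort}. Suppose that $\psi=\Psi(\eta)$, where $\eta$ is smooth up to the walls and $\eta(x,\pm1)=\pm e$ for a constant $e$. Put $\phi=\eta-ey$, $\Omega=\Delta\psi$, and
\begin{equation}\label{D}
\cD=\av{U\cQ+\tfrac G3|\nabla\eta|^4}+\big[\tfrac13U'\eta_y^3-\phi_y\Omega\big].
\end{equation}
Then $\cD=A''+B'$, where
\begin{gather*}
A=-\av{\phi(\Omega+Gy)},\qquad B=\av{\phi_x(2\Omega-W+Gy)}+\cR J,\\
W=U'\big(\eta_y^2+\tfrac13\eta_x^2\big)+\tfrac43U\eta_{yy},\qquad
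J=\av{\phi\psi_y\Omega+\tfrac e2(\psi_y^2-\psi_x^2)}-\tfrac12\int_{-1}^1U(s)^2ds .
\end{gather*}
If moreover $e=1$, $U(\eta)\ge0$, and $\eta,\nabla\eta$ are bounded, then
\begin{equation}\label{E}
|A|+|B|\le C\cE,\qquad\cE:=\av{U|\nabla^2\phi|^2+|\nabla\phi|^2+\phi^2}.
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{vort} by $\phi$ and integrate in $y$. On the walls, $\phi=\psi_x=\eta_x=\eta_{xx}=0$.

\emph{The convection term.} Since $\nabla^\perp\psi\cdot\nabla\eta=0$, we have $\nabla^\perp\psi\cdot\nabla\phi=e\psi_x$. Also $\av{\Omega\psi_x}=\frac12\av{\psi_x^2-\psi_y^2}'$. Therefore
\begin{equation}\label{conv}
\av{\phi\,\nabla^\perp\psi\cdot\nabla\Omega}=\av{\phi\psi_y\Omega}'-e\av{\Omega\psi_x}=J'.
\end{equation}

\emph{The viscous term.} Integration by parts gives
\begin{equation}\label{visc}
\av{\phi\Delta\Omega}=\av{\Omega\Delta\eta}-[\phi_y\Omega]+\av{\phi\Omega}''-2\av{\phi_x\Omega}'.
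\end{equation}
Introduce the vector field
\[
\bl V=\tfrac13U'|\nabla\eta|^2\nabla\eta+\tfrac23U\big(\Delta\eta\,\nabla\eta-\nabla^2\eta\,\nabla\eta\big).
\]
In its divergence the terms containing $\nabla^2\eta(\nabla\eta,\nabla\eta)$ cancel, leaving
\[
\nabla\cdot\bl V=-\tfrac G3|\nabla\eta|^4+U'|\nabla\eta|^2\Delta\eta+\tfrac23U\big((\Delta\eta)^2-|\nabla^2\eta|^2\big).
\]
As $\Omega=U\Delta\eta+U'|\nabla\eta|^2$, it follows that
\begin{equation}\label{pointwise}
\Omega\Delta\eta=U\cQ+\tfrac G3|\nabla\eta|^4+\nabla\cdot\bl V .
\end{equation}
On the walls, $V_2=\frac13U'\eta_y^3$. From $-\av{U\eta_y\eta_{xy}}=\av{(U'\eta_y^2+U\eta_{yy})\eta_x}$ we obtain $\av{V_1}=\av{\phi_xW}$. Hence \eqref{conv}--\eqref{pointwise} yield
\[
\cD=-\av{\phi\Omega}''+\av{\phi_x(2\Omega-W)}'+\cR J'.
\]
This equals $A''+B'$, because $\av{y\phi}''=\av{y\phi_x}'$.

\emph{The bound \eqref{E}.} Let $e=1$, so that $\nabla\eta=(\phi_x,1+\phi_y)$. Then
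\[
|\Omega+Gy|+|W+Gy|+|\psi_{xx}|+|\psi_x|\le C\big(U|\nabla^2\phi|+|\nabla\phi|+|\phi|\big).
\]
This controls $A$ and the first term of $B$. For $J$ we use
\[
\av{\phi\psi_y\psi_{yy}}=-\tfrac12\av{\phi_y\psi_y^2},\qquad(1-\phi_y)\psi_y^2=U^2\eta_y(1-\phi_y^2),\qquad\av{U^2\eta_y}=\int_{-1}^1U(s)^2ds .
\]
They give $J=\av{\phi\psi_y\psi_{xx}-\frac12\psi_x^2-\frac12U^2\eta_y\phi_y^2}$, so $|J|\le C\cE$.
\end{proof}

The Reynolds number $\cR$ does not appear in $\cD$. We now show that $\cD$ is coercive, with no smallness of $\phi$.

\begin{lemma}\label{positive}
Let $\beta\le1$. Fix $\delta>0$ such that $U(s)\ge\frac9{10}U(1)$ for $|s|\le1+\delta$. Suppose that $\psi$ satisfies \eqref{bc} and $|\psi|\le\Psi(1+\delta)$, and define $\eta\in[-1-\delta,1+\delta]$ by $\psi=\Psi(\eta)$. Then $e=1$ and $\cD\ge c\,\cE$.
\end{lemma}

\begin{proof}
Put $z=\phi_y$, so that $\av z=0$. On $y=\pm1$ we have $U'=\mp G$ and $\Omega=\mp\beta U(1)\eta_y=\mp G(1+z)$. The boundary term in \eqref{D} is therefore
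\[
G\sum_\pm\big(z(1+z)-\tfrac13(1+z)^3\big)=-\tfrac G3\sum_\pm(1+z^3).
\]
Consequently,
\begin{equation}\label{Dslip}
\cD=\av{U\cQ}+\tfrac G3\av{|\nabla\eta|^4-1}-\tfrac G3\sum_\pm z^3 .
\end{equation}
Let $z_+=\max\{z,0\}$. Since $(1+z)^4-1-4z=z^2(2+(z+2)^2)\ge z_+^4$, we have $\av{|\nabla\eta|^4-1}\ge\av{z_+^4}$. The function $z$ vanishes somewhere on each section. Integrating from that point to the two walls,
\[
\tfrac13\sum_\pm z^3\le\av{z_+^2|z_y|}\le\tfrac13\av{z_+^4}+\tfrac34\av{z_y^2}.
\]
Thus $\cD\ge\av{U\cQ}-\frac34G\av{\phi_{yy}^2}$. As $\beta\le1$, we have $U(1)\ge G$, so \eqref{Q} gives $U\cQ\ge\frac45G\phi_{yy}^2$. Hence
\[
\cD\ge\tfrac1{16}\av{U\cQ}\ge c\av{|\nabla^2\phi|^2}.
\]
Finally, $\phi$ and $\phi_x$ vanish on the walls and $\av{\phi_y}=0$. Poincar\'e's inequality in $y$ gives $\cE\le C\av{|\nabla^2\phi|^2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

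By Proposition \ref{exist}, part (i) of Theorem \ref{T1} follows from part (ii). To prove \eqref{decay} in an outlet, it is enough to find $\sigma>0$ with
\begin{equation}\label{L2}
\int_0^\infty e^{\sigma x}\av{(\psi-\Psi(y))^2}dx<\infty .
\end{equation}
Indeed, all derivatives of $\psi$ are bounded. Interpolation on unit rectangles then gives $|\nabla^m(\psi-\Psi(y))|\le C_me^{-\sigma x/4}$ for every $m$.

\medskip\noindent\textbf{The case \eqref{condA}.} Here $\beta\le\pi/4$. For any sequence $x_n\to\infty$, a subsequence of $\psi(x+x_n,y)$ converges locally, with all derivatives, to a solution in $\Sigma$ with bounded derivatives. Applying Proposition \ref{noback} to these limits, we find
\[
\limsup_{x\to\infty}\ \max_{|y|\le1}|\psi(x,y)|\le1 .
\]
So $|\psi|\le\Psi(1+\delta)$ for $x\ge x_0$, with $\delta$ as in Lemma \ref{positive}. There $\eta=\Psi^{-1}(\psi)$ is smooth with bounded derivatives, and Lemmas \ref{identity} and \ref{positive} give \eqref{AB}. Since $|\psi-\Psi(y)|\le C|\phi|$, Lemma \ref{ODE} yields \eqref{L2}.

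In a straight strip, Proposition \ref{noback} applies to $\psi$ itself. Then \eqref{AB} holds on $\R$, and Lemma \ref{ODE} gives $\psi=\Psi(y)$.

\medskip\noindent\textbf{The case \eqref{condB}.} Here $|\cR|G\le6$. The function $f=\psi-\Psi(y)$ vanishes on the walls and satisfies
\[
\Delta^2f=\cR\big(\nabla^\perp\psi\cdot\nabla\Delta f+Gf_x\big),\qquad\nabla^\perp\psi\cdot\nabla f=U(y)f_x .
\]
Multiplying the first equation by $f$ and integrating in $y$, we obtain
\[
\av{|\nabla^2f|^2}-[f_yf_{yy}]+\cR G\av{yf_xf_y}=A''+B',
\]
where now $A=-\av{ff_{xx}}$ and
\[
B=2\av{\nabla f\cdot\nabla f_x}+\cR\av{f\psi_y\Delta f+\tfrac12U(y)(f_y^2-f_x^2)+\tfrac G2f^2}.
\]
By \eqref{bc}, $-[f_yf_{yy}]\ge0$. Since $f_x$ vanishes on the walls and $\av{f_y}=0$, Poincar\'e's inequality with constant $2/\pi$ gives
\[
|\av{yf_xf_y}|\le\frac4{\pi^2}\av{f_{xy}^2}^{1/2}\av{f_{yy}^2}^{1/2}\le\frac{\sqrt2}{\pi^2}\av{|\nabla^2f|^2}.
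\]
As $6\sqrt2<\pi^2$, \eqref{AB} holds with $\cE=\av{|\nabla^2f|^2}$. Lemma \ref{ODE} gives \eqref{L2} in an outlet, and $f\equiv0$ in a straight strip. This proves both theorems.\qed

\subsection{The no-slip case: proof of Theorem \ref{T3}}

Now $G=3$, $U(s)=\frac32(1-s^2)$ and $1\pm\Psi(s)=\frac12(1\pm s)^2(2\mp s)$. After a translation we may assume that $|\psi|\le1$ for $x\ge0$. The inverse $\Psi^{-1}:[-1,1]\to[-1,1]$ is singular at the endpoints, so we regularize it. For $\lambda\in[\frac12,1)$ put
\[
\eta=\Psi^{-1}(\lambda\psi),\qquad e=\Psi^{-1}(\lambda).
\]
The function $\lambda\psi$ solves \eqref{vort} with $\cR/\lambda$ in place of $\cR$. Lemma \ref{identity} applies to it and gives $\cD_\lambda=A_\lambda''+B_\lambda'$.

\emph{Step 1: bounds independent of $\lambda$.} Extend $\psi$ by $\pm1$ to $\pm y>1$. Since $\nabla\psi=0$ on the walls, the extension has a Lipschitz gradient. Let $M$ bound both $|\nabla\psi|$ and its Lipschitz constant. Apply Taylor's formula to $1\mp\psi\ge0$ with the increment $\pm\nabla\psi/M$. This gives
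\[
|\nabla\psi|^2\le2M(1-|\psi|)\qquad\text{for }x\ge1 .
\]
Also $U(s)^2\ge1-|\Psi(s)|$ on $[-1,1]$, so $U(\eta)^2\ge1-|\psi|$. It follows that
\begin{equation}\label{deta}
\nabla\eta=\lambda\nabla\psi/U\qquad\text{and}\qquad U\nabla^2\eta=\lambda\nabla^2\psi+3\eta\,\nabla\eta\otimes\nabla\eta
\end{equation}
are bounded for $x\ge1$, uniformly in $\lambda$. The same is then true of the integrands of $A_\lambda$ and $B_\lambda$.

\emph{Step 2: a lower bound for $\cD_\lambda$.} Fix $x$. As $|\psi|\le1$, we can write $\psi_{yy}(x,\pm1)=\mp3t_\pm^2$ with $t_\pm\ge0$. On the walls $\eta_y=0$, so
\begin{equation}\label{Dl}
\cD_\lambda=\av{U\cQ}+\av{|\nabla\eta|^4}-3\lambda e\,(t_+^2+t_-^2)\ge-C .
\end{equation}
Near the lower wall, put $t=t_-$, $r=1-e$, $y=-1+r\xi$ and $m=(1+t^2\xi^2)^{1/2}$. The definition of $\eta$ reads
\[
\tfrac12(1+\eta)^2(2-\eta)=\tfrac12r^2(2+e)+\lambda(1+\psi).
\]
For fixed $\xi>0$ we have $1+\psi=\frac32t^2r^2\xi^2+O(r^3)$ and $\nabla\psi=(0,3t^2r\xi)+O(r^2)$. Hence $(1+\eta)/r\to m$ as $\lambda\to1$, and by \eqref{deta},
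\[
\frac Ur\to3m,\qquad\nabla\eta\to\Big(0,\frac{t^2\xi}m\Big),\qquad U\nabla^2\eta\to\frac{3t^2}{m^2}\,\bl e_2\otimes\bl e_2 .
\]
Thus $rU\cQ\to3t^4m^{-5}$, and $\int_0^\infty3t^4m^{-5}d\xi=2t^3$. The upper wall is treated in the same way. By Fatou's lemma,
\[
\liminf_{\lambda\to1}\av{U\cQ}\ge2(t_+^3+t_-^3).
\]
Next, $\eta_y^4\ge2e^2\eta_y^2-e^4$ and Poincar\'e's inequality give
\[
\av{|\nabla\eta|^4}\ge2e^4+2e^2\av{\phi_y^2}\ge2e^4+2e^2\av{\phi^2}.
\]
Put $\phi_1=\Psi^{-1}(\psi)-y$. Since $2t^3-3t^2+1=(t-1)^2(2t+1)\ge0$ for $t\ge0$, we conclude that
\[
\liminf_{\lambda\to1}\cD_\lambda\ge2\av{\phi_1^2}.
\]

\emph{Step 3: convergence.} For $0\le\chi\in C_c^\infty(1,\infty)$, Step 2, \eqref{Dl} and Fatou's lemma yield
\begin{equation}\label{fatou}
2\int\chi\av{\phi_1^2}dx\le\liminf_{\lambda\to1}\int\big(\chi''A_\lambda-\chi'B_\lambda\big)dx .
\end{equation}
Choose $\chi=1$ on $[2,T]$, with fixed profiles on $[1,2]$ and $[T,T+1]$. By Step 1 the right side is bounded independently of $T$. Hence $\phi_1$ is square integrable, and so is $\psi-\Psi(y)$. By interpolation, $\psi-\Psi(y)$ and each of its derivatives tend to zero uniformly as $x\to\infty$.

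\emph{Step 4: the exponential rate.} From now on let $\eta=\Psi^{-1}(\psi)$. For $y\le0$, Taylor's formula gives $1+\psi=\frac12(1+y)^2\mu(x,y)$, where $\mu$ has bounded derivatives and $\mu\to2-y$ uniformly as $x\to\infty$. Therefore
\[
(1+\eta)\sqrt{2-\eta}=(1+y)\sqrt\mu .
\]
The function $(1+s)\sqrt{2-s}$ has a positive derivative on $[-1,\frac12]$, and $\eta\le\frac12$ here when $x$ is large. The same reasoning applies for $y\ge0$. So for large $x$, $\eta$ is smooth up to the walls with bounded derivatives, and Lemma \ref{identity} applies with $e=1$.

On $y=\pm1$ we have $\eta_y\ge0$, $U'=\mp3$ and $\Omega=\mp3\eta_y^2$. Thus
\[
\cD=\av{U\cQ}+\av{|\nabla\eta|^4-1}+\sum_\pm(\eta_y-1)^2(2\eta_y+1).
\]
Since $|\nabla\eta|^4-1\ge2(|\nabla\eta|^2-1)=4\phi_y+2|\nabla\phi|^2$, we get $\cD\ge c\,\cE$. Lemma \ref{ODE} gives \eqref{L2}, and hence \eqref{decay}.

\emph{Step 5: the straight strip.} If $|\psi|\le1$ on all of $\Sigma$, then \eqref{fatou} holds for every $0\le\chi\in C_c^\infty(\R)$, and Step 4 applies at both ends. For large $|x|$ we have $|\psi|<1$ away from the walls. By Step 1 and dominated convergence, $A_\lambda$ and $B_\lambda$ converge there to the functions $A$ and $B$ of Step 4. Take $\chi=1$ on $[-T,T]$, supported in $[-T-1,T+1]$. Then \eqref{E} and \eqref{fatou} give
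\[
\int_{-T}^T\av{\phi_1^2}dx\le C\int_{T<|x|<T+1}\cE\,dx\longrightarrow0\qquad\text{as }T\to\infty .
\]
Hence $\psi=\Psi(y)$.\qed

\end{document}
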